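\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BCap}{{\rm Cap}_{\alpha,s}}
\newcommand{\Rcap}{{\rm cap}_{\alpha,s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of a capacitary inequality]
{A direct proof of a capacitary strong type inequality of Ooi and Phuc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a capacitary strong type inequality for Bessel
potentials that was conjectured by Adams and proved by Ooi and Phuc. The
capacity of each level set is estimated by an explicit test function, and
the inequality then follows from the maximal theorem. No duality or
nonlinear potential theory is used. For Riesz potentials the method also
gives the sharp lower range of exponents in Adams' inequality.
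\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ and $s>1$, and let
$G_\alpha=\mathcal{F}^{-1}[(1+|\xi|^2)^{-\alpha/2}]$ be the Bessel kernel in
$\RR^n$, $n\geq1$. The Bessel capacity of a set $E\subset\RR^n$ is
$$\BCap(E):=\inf\Big\{\int_{\RR^n}g^s\,dx:\ g\geq0,\ G_\alpha*g\geq1
\text{ on }E\Big\},$$
and the Choquet integral of a function $w:\RR^n\to[0,\infty]$ is
$$\int_{\RR^n}w\,d\BCap:=\int_0^\infty\BCap(\{w>t\})\,dt.$$

The classical strong type inequality of Maz'ya, Adams, Dahlberg, and Hansson
bounds the Choquet integral of $(G_\alpha*f)^s$ by a multiple of
$\int f^s\,dx$ (see \cite{AH,Maz}). Adams \cite{Ad}, working with Riesz
potentials, proposed an analogue for other powers of the potential. For the
first power its Bessel form reads
\begin{equation}\label{main}
\int_{\RR^n}G_\alpha*f\,d\BCap\leq
A\int_{\RR^n}f^s(G_\alpha*f)^{1-s}\,dx.
\end{equation}
Adams treated Riesz potentials of integer order. The following result is the
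main theorem of Ooi and Phuc \cite{OP2}.

\begin{theorem}\label{Bessel}
Suppose that $\alpha>0$, $s>1$, and $\alpha s\leq n$. Then \eqref{main} holds
for every measurable $f:\RR^n\to[0,\infty]$, with $A=A(n,\alpha,s)$.
\end{theorem}

The right-hand side of \eqref{main} is read as $0$ if $f=0$ a.e., and as
$\infty$ if $G_\alpha*f\equiv\infty$. The second convention is forced:
reading $\infty^{1-s}$ as $0$ would make $f(x)=e^{|x|^2}$ a counterexample,
as is noted for Riesz potentials in \cite{OP3}. In all other cases
$0<G_\alpha*f<\infty$ a.e.

We know of two earlier proofs, and both argue by duality. The one in
\cite{OP2} uses the normability of the Choquet space $L^1(\BCap)$ and the
description of its dual from \cite{OP1}, a theorem of Maz'ya and Verbitsky
\cite{MV} on potentials of measures dominated by capacity, and the
solvability of a nonlinear integral equation \cite{KV}. The one in
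\cite{OP3} covers all powers $q\geq1$ of the potential. It replaces the
integral equation by H\"older's inequality, assuming that the Choquet
integral is finite, and keeps the other ingredients.

The purpose of this note is to derive Theorem \ref{Bessel} directly from the
definition of capacity. Write $u=G_\alpha*f$ and
\begin{equation}\label{defH}
H(y):=\sup_{r>0}\frac{\int_{B_r(y)}f\,dx}{\int_{B_r(y)}u\,dx}.
\end{equation}
We show that a fixed multiple of $(1+H)\chi_{\{u\geq ct\}}$ is a test
function for the capacity of $\{u>2t\}$. Integration in $t$ then bounds the
left-hand side of \eqref{main} by a multiple of $\int(1+H)^su\,dx$. Now $H$
is the maximal function of $f/u$ with respect to the measure $u\,dx$, and the
integral on the right of \eqref{main} is $\int(f/u)^su\,dx$.

Apart from basic properties of $G_\alpha$, the only result quoted in this
proof is the maximal theorem (Theorem 2.19 in \cite{Mat}): for every Radon
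measure $\mu$ on $\RR^n$ and every $\mu$-measurable $h\geq0$,
\begin{equation}\label{maxthm}
\int_{\RR^n}\Big(\sup_{r>0}\frac{1}{\mu(B_r(y))}\int_{B_r(y)}h\,d\mu\Big)^s
d\mu(y)\leq C(n,s)\int_{\RR^n}h^s\,d\mu.
\end{equation}
In particular, the classical strong type inequality is not needed.

The argument draws on several older ideas. Testing each level set separately
is Maz'ya's truncation method \cite{Maz}. Cutting a potential at a radius
that depends on the point, and comparing the near part with a maximal
function, is due to Hedberg \cite{He}. Truncated kernels and their Harnack
property are used in \cite{KV}, and Lemma \ref{kernel} below is a form of the
well-known fact that potentials are local $A_1$ weights. The $A_1$ property
also enters Dorronsoro's proof \cite{Do} of a strong type inequality with the
power $s$; see the account in Section 1.6 of \cite{Du}. To our knowledge, the
test function built from \eqref{defH} is new.

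Finally, we consider the Riesz kernel
$I_\alpha(x)=\gamma(n,\alpha)|x|^{\alpha-n}$, $0<\alpha<n$, and the capacity
$\Rcap$ obtained by putting $I_\alpha$ in place of $G_\alpha$. The proof of
the analogue of \eqref{main} is even shorter (Remark \ref{RieszRem}). A small
variation gives the next result, which is not needed for Theorem
\ref{Bessel}.

\begin{theorem}\label{Riesz}
Suppose that $\alpha>0$, $s>1$, and $\alpha s<n$, and put
$q_0=\frac{n-\alpha s}{n-\alpha}$. If $q_0<q\leq s$, then
\begin{equation}\label{mainq}
\int_{\RR^n}(I_\alpha*f)^q\,d\Rcap\leq
A(n,\alpha,s,q)\int_{\RR^n}f^s(I_\alpha*f)^{q-s}\,dx
\end{equation}
for every measurable $f\geq0$ with $I_\alpha*f\not\equiv\infty$. The
inequality fails if $0<q\leq q_0$.
\end{theorem}

Note that $q_0<1$. In \cite{OP3}, \eqref{mainq} is proved for all $q\geq1$,
the left-hand side being assumed finite when $q<s$.

\vspace{.2in}
\noindent{\bf Notation.} We write $B_r(x)$ for the open ball of center $x$
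and radius $r$, $\chi_E$ for the indicator of $E$, $g(E)$ for $\int_Eg\,dx$,
and $s'$ for $s/(s-1)$. Positive constants $c,C$ depend only on $n,\alpha,s$
(and on $q$ in Section \ref{secRiesz}) and may change from line to line.
The relation $X\simeq Y$ means $cX\leq Y\leq CX$.

\section{Proof of Theorem \ref{Bessel}}

The hypotheses give $0<\alpha<n$. The kernel $G=G_\alpha$ is positive, radial,
smooth away from the origin, and has integral $1$. Its value $G(\rho)$ on the
sphere $|x|=\rho$ decreases in $\rho$, and
\begin{equation}\label{size}
G(\rho)\simeq\rho^{\alpha-n}\quad(0<\rho\leq7),\qquad
G(\rho)\simeq\rho^{-\beta}e^{-\rho}\quad(\rho\geq1),
\end{equation}
where $\beta=(n+1-\alpha)/2\in(0,n)$; see Section 1.2 in \cite{AH}.

Fix $f\geq0$ and let $u=G*f$. By our conventions we may assume that $f$ is
not zero a.e., so that $u>0$ everywhere, and that $u\not\equiv\infty$. For
$r\geq0$ put
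$$K_r(z):=G(\max\{|z|,r\})\qquad\text{and}\qquad u_r:=K_r*f.$$
Thus $K_0=G$ and $u_0=u$. By Tonelli's theorem, for every measurable $g\geq0$,
\begin{equation}\label{layer}
K_r*g(x)=\int_r^\infty g(B_\rho(x))\,|G'(\rho)|\,d\rho.
\end{equation}

The first lemma says that $u_r(x)$ measures the size of $u$ on $B_r(x)$.

\begin{lemma}\label{kernel}
There is a constant $c_0>0$ such that, for $x,y\in\RR^n$ and $0<r\leq1$,
\begin{gather}
u\geq c_0\,u_r(x)\ \text{ on }B_r(x),\qquad
u(B_{3r}(x))\leq Cr^nu_r(x),\label{A1}\\
u_1(x-y)\leq C(1+|y|)^ne^{|y|}\,u_1(x).\label{harnack}
\end{gather}
\end{lemma}

\begin{proof}
It is enough to prove these bounds for $G$ and $K_r$ in place of $u$ and
$u_r$, and then to convolve with $f$. By \eqref{size}, we have
$G(\rho)\leq CG(\rho+3r)$ whenever $\rho\geq r$. The choice
$\rho=\max\{|x|,r\}$ gives $K_r(x)\leq CG$ on $B_r(x)$. If $|x|\geq4r$, the
choice $\rho=|x|-3r$ gives $G\leq CK_r(x)$ on $B_{3r}(x)$. If $|x|<4r$, then
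$$\int_{B_{3r}(x)}G\,dz\leq\int_{B_{7r}(0)}G\,dz\leq Cr^\alpha
\leq Cr^nK_r(x).$$
This proves \eqref{A1}. The bound \eqref{harnack} follows from
$K_1(x)\simeq(1+|x|)^{-\beta}e^{-|x|}$ and $1+|x|\leq(1+|x-y|)(1+|y|)$.
\end{proof}

Since $u_1\leq u\not\equiv\infty$, \eqref{harnack} shows that $u_1$ is finite
everywhere. Hence $f$ is locally integrable, and by \eqref{A1} so is $u$. In
particular, $u\,dx$ is a Radon measure, and the function $H$ in \eqref{defH}
is well defined and lower semicontinuous. The next lemma is the main step.

\begin{lemma}\label{level}
For every $t>0$,
$$\BCap(\{u>2t\})\leq C\int_{\{u\geq c_0t\}}(1+H)^s\,dx.$$
\end{lemma}

\begin{proof}
Let $g=(1+H)\chi_{\{u\geq c_0t\}}$ and let $u(x)>2t$. By the definition of
capacity, it suffices to show that $G*g(x)\geq c$.

If $u_1(x)>t$, then $g\geq1$ on $B_1(x)$ by \eqref{A1}, and so
$G*g(x)\geq\int_{B_1(0)}G\,dz$.

Suppose instead that $u_1(x)\leq t$. By \eqref{layer}, the function
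$r\mapsto u_r(x)$ is continuous and nonincreasing on $(0,1]$, and it tends to
$u(x)>2t$ as $r\to0$. Hence there are radii $0<r_1<r_2\leq1$ with
\begin{equation}\label{radii}
u_{r_1}(x)=2t\qquad\text{and}\qquad u_{r_2}(x)=t.
\end{equation}
Let $r_1\leq r\leq r_2$, so that $t\leq u_r(x)\leq2t$, and let $y\in B_r(x)$.
By \eqref{A1}, $u(y)\geq c_0t$ and $u(B_{3r}(x))\leq Cr^nt$. As
$B_r(x)\subset B_{2r}(y)\subset B_{3r}(x)$, we get
$$g(y)\geq H(y)\geq\frac{f(B_r(x))}{u(B_{3r}(x))}
\geq\frac{f(B_r(x))}{Cr^nt}.$$
Integration in $y$ gives $g(B_r(x))\geq ct^{-1}f(B_r(x))$. Using
\eqref{layer} twice, we conclude that
$$G*g(x)\geq\frac ct\int_{r_1}^{r_2}f(B_r(x))\,|G'(r)|\,dr
=\frac ct\,\big(u_{r_1}(x)-u_{r_2}(x)\big)=c,$$
as required.
\end{proof}

The last lemma accounts for the term $1$ in the test function.

\begin{lemma}\label{mass}
With $\varphi=f^su^{1-s}$, we have
$\int_{\RR^n}u\,dx\leq C\int_{\RR^n}\varphi\,dx$.
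\end{lemma}

\begin{proof}
Note that $\int u\,dx=\int f\,dx$ and $f=\varphi^{1/s}u^{1/s'}$ a.e. For
$f\in L^1(\RR^n)$ the lemma thus follows from H\"older's inequality and
absorption, a device also used in \cite{OP3}. To cover all $f$, we absorb
pointwise.

Write $e_a(y)=e^{-a|y|}$, and define $a>1$ by $\frac1{2s}+\frac a{s'}=1$.
We have $e_a\leq Ce_a*\chi_{B_1(0)}$, and $\chi_{B_1(0)}*u\leq Cu_1$ by
\eqref{A1}. Since $a>1$, \eqref{harnack} now gives
$$e_a*u\leq Ce_a*u_1\leq Cu_1.$$
As $K_1\leq Ce_1$, H\"older's inequality yields
$$u_1\leq Ce_1*f\leq C(e_{1/2}*\varphi)^{1/s}(e_a*u)^{1/s'}
\leq C(e_{1/2}*\varphi)^{1/s}u_1^{1/s'}.$$
Because $u_1$ is finite, this means that $u_1\leq Ce_{1/2}*\varphi$.
Integrate over $\RR^n$ and use $\int u_1\,dx=\|K_1\|_{L^1}\int f\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bessel}]
By Lemma \ref{level} and Tonelli's theorem,
\begin{align*}
\int_{\RR^n}u\,d\BCap&=2\int_0^\infty\BCap(\{u>2t\})\,dt
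\leq C\int_{\RR^n}(1+H)^su\,dx\\
&\leq C\int_{\RR^n}u\,dx+C\int_{\RR^n}H^su\,dx.
\end{align*}
Each of the last two integrals is at most $C\int f^su^{1-s}\,dx$: the first
by Lemma \ref{mass}, and the second by \eqref{maxthm} with $d\mu=u\,dx$ and
$h=f/u$.
\end{proof}

\begin{remark}\label{RieszRem}\rm
Let $G=I_\alpha$, with $0<\alpha<n$ and $s>1$. Then \eqref{layer} is
unchanged, the proof of \eqref{A1} applies to all $r>0$, and \eqref{harnack}
holds because $K_1(x)\simeq(1+|x|)^{\alpha-n}$. So $u_1$ is again finite, and
\eqref{layer} shows that $u_r(x)\to0$ as $r\to\infty$. Radii
$0<r_1<r_2<\infty$ satisfying \eqref{radii} therefore exist whenever
$u(x)>2t$. Hence Lemma \ref{level} holds for $\Rcap$ with $H$ in place of
$1+H$, and the Riesz form of \eqref{main} follows from \eqref{maxthm},
without Lemma \ref{mass}.
\end{remark}

\section{Proof of Theorem \ref{Riesz}}\label{secRiesz}

Let ${\bf M}$ be the centered Hardy--Littlewood maximal operator. We use
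Muckenhoupt's theorem \cite{Mu}: if a weight $w$ satisfies
\begin{equation}\label{As}
\Big(\frac1{|B|}\int_Bw\,dx\Big)
\Big(\frac1{|B|}\int_Bw^{-\frac1{s-1}}\,dx\Big)^{s-1}\leq L
\end{equation}
for all balls $B$, then ${\bf M}$ is bounded on $L^s(w\,dx)$, with a bound
depending only on $n$, $s$, and $L$.

\begin{proof}[Proof of Theorem \ref{Riesz}]
We work in the setting of Remark \ref{RieszRem}, with $f$ not zero a.e. Let
$u(x)>2t$, choose $r_1,r_2$ as in \eqref{radii}, and let $B=B_r(x)$ with
$r_1\leq r\leq r_2$. By \eqref{A1} and Chebyshev's inequality, there is a
constant $C_0$ such that at least half of $B$, in measure, lies in
$$S_t:=\{c_0t\leq u\leq C_0t\}.$$
Also ${\bf M}f\geq2^{-n}f(B)/|B|$ on $B$. Thus $g=\chi_{S_t}{\bf M}f$
satisfies $g(B)\geq2^{-n-1}f(B)$, and \eqref{layer} gives
$I_\alpha*g(x)\geq2^{-n-1}t$. It follows that
$$\Rcap(\{u>2t\})\leq Ct^{-s}\int_{S_t}({\bf M}f)^s\,dx.$$
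Multiplying by $t^{q-1}$ and integrating in $t$, we obtain
$$\int_{\RR^n}u^q\,d\Rcap\leq C\int_{\RR^n}({\bf M}f)^su^{q-s}\,dx.$$

It remains to verify \eqref{As} for $w=u^{q-s}$ and an arbitrary ball
$B=B_r(x)$. Put $p=(s-q)/(s-1)$. The condition $q_0<q\leq s$ says exactly
that $0\leq p<n/(n-\alpha)$. With $m=\max\{p,1\}$ we have $m(n-\alpha)<n$, so
the two cases $|z|\geq4r$ and $|z|<4r$ give, as in Lemma \ref{kernel},
$$\Big(r^{-n}\int_{B_r(z)}I_\alpha^m\,dy\Big)^{1/m}\leq CK_r(z),
\qquad z\in\RR^n.$$
By Jensen's and Minkowski's inequalities,
$$\frac1{|B|}\int_Bu^p\,dy\leq\Big(\frac1{|B|}\int_Bu^m\,dy\Big)^{p/m}
\leq Cu_r(x)^p.$$
Hence the second factor in \eqref{As} is at most $Cu_r(x)^{s-q}$. The first
is at most $Cu_r(x)^{q-s}$ by \eqref{A1}. This proves \eqref{mainq}.

For the last assertion take $f=\chi_{B_1(0)}$. Then
$u(x)\simeq(1+|x|)^{\alpha-n}$, and the right-hand side of \eqref{mainq} is
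finite. For small $t$, the set $\{u>t\}$ contains a ball of radius
$ct^{-1/(n-\alpha)}$. A ball of radius $R$ has Riesz capacity
$cR^{n-\alpha s}$ with $c>0$ (see Section 5.1 in \cite{AH}), so
$\Rcap(\{u>t\})\geq ct^{-q_0}$. The left-hand side of \eqref{mainq} is
therefore infinite when $0<q\leq q_0$.
\end{proof}

\end{document}
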